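\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\rrd{\rr^d}
\def\eps{\varepsilon}
\def\E{\mathcal{E}}
\def\lam{\lambda_{1,p}(\rr^d)}
\def\Lo{\underline{\Lambda}_p(a)}
\def\Up{\overline{\Lambda}_p(a)}

\begin{document}

\title[Nonlocal diffusion and general diffeomorphisms]
{The first eigenvalue of nonlinear nonlocal diffusion problems for general diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the first eigenvalue $\lam$ of the nonlocal $p$-Laplacian with kernel $K(x,y)=\psi(y-a(x))+\psi(x-a(y))$. Ignat, Pinasco, Rossi and San Antol\'{\i}n computed it for linear $a$ and asked about general diffeomorphisms. We prove their formula for all diffeomorphisms with constant Jacobian whose derivatives grow more slowly than every power of $|x|$, and show that no power growth can be allowed when $d\ge2$. For an arbitrary bi-Lipschitz diffeomorphism we find the infimum and the supremum over $\psi$ of $\lam/\int\psi$, and we prove that $\lam>0$ if and only if
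$$
\inf_{x\in\rrd}\frac{|a^n(B_R(x))|+|a^{-n}(B_R(x))|}{|B_R(x)|}>2\qquad\text{for some $n$ and $R$}.
$$
Here the Lipschitz condition is sharp as well. For the evolution problem, the same criterion is equivalent to the natural decay estimates when $p\ge2$, and it gives extinction in finite time when $1<p<2$.
\end{abstract}

\maketitle

\section{Introduction}

When the individuals of a population jump between sites $x$ and $y$ at a symmetric rate $K(x,y)$, their density solves the nonlocal diffusion equation
$$
u_t(x,t)=\int_{\rrd}K(x,y)(u(y,t)-u(x,t))\,dy;
$$
see \cite{AMRT}. For compactly supported convolution kernels the solutions decay like those of the heat equation \cite{CCR}, whereas other kernels can produce exponential decay \cite{IR}. We consider the $p$-Laplacian version of this model,
\begin{equation}\label{evol}
u_t(x,t)=\int_{\rrd}K(x,y)|u(y,t)-u(x,t)|^{p-2}(u(y,t)-u(x,t))\,dy,\qquad u(x,0)=u_0(x),
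\end{equation}
and the first eigenvalue that governs its decay,
$$
\lam=\inf_{0\ne u\in L^p(\rrd)}\frac{\displaystyle\int_{\rrd}\int_{\rrd}K(x,y)|u(x)-u(y)|^p\,dx\,dy}{\displaystyle\int_{\rrd}|u(x)|^p\,dx},\qquad 1\le p<\infty .
$$

Our standing assumption is that
$$
K(x,y)=\psi(y-a(x))+\psi(x-a(y)),
$$
where $a$ is a $C^1$ diffeomorphism of $\rrd$ and $\psi\ge0$ is bounded and compactly supported, with $\int\psi>0$. For a diffeomorphism $b$ we write $J_b=|\det Db|$, and $b^k$, $k\in\zz$, for its iterates. We put $a_z(x)=a(x)+z$. The Lebesgue measure of a set $E$ is $|E|$.

For a linear map $a(x)=Ax$, Ignat, Pinasco, Rossi and San Antol\'{\i}n \cite{IPRS} proved that
\begin{equation}\label{linear}
\lam=2\Big(\int_{\rrd}\psi\Big)\big||\det A|^{-1/p}-1\big|^p .
\end{equation}
They deduced decay estimates for \eqref{evol} and posed the case of a general diffeomorphism as an open problem. Formula \eqref{linear} with $p=2$ is due to Ignat, Rossi and San Antol\'{\i}n \cite{IRS}. That paper also contains the only results on this eigenvalue for nonlinear $a$ that we know of. They concern $p=2$, and consist of the lower bound in \eqref{jac} below and of an upper bound for maps that are homogeneous of degree one.

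Our first result extends \eqref{linear} to nonlinear maps.

\begin{theorem}\label{T1}
Assume that for every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{subpol}
\|Da(x)\|+\|D(a^{-1})(x)\|\le C_\eps(1+|x|)^\eps,\qquad x\in\rrd .
\end{equation}
Then, for $1\le p<\infty$,
\begin{equation}\label{jac}
\inf_{x\in\rrd}\big|J_a(x)^{-1/p}-1\big|^p\le\frac{\lam}{2\int\psi}\le\limsup_{|x|\to\infty}\big|J_a(x)^{-1/p}-1\big|^p .
\end{equation}
In particular,
\begin{equation}\label{formula}
\lam=2\Big(\int_{\rrd}\psi\Big)\big|J^{-1/p}-1\big|^p
\end{equation}
if $J_a$ is a constant $J$. The same holds if $J_a\to J\in(0,\infty)$ at infinity and either $J_a\ge J\ge1$ or $J_a\le J\le1$.
\end{theorem}

For a general Jacobian the eigenvalue depends on the shape of $\psi$ and not only on its integral. We determine the exact extent of this dependence. Given a positive sequence $w=(w_k)_{k\in\zz}$ and $n\ge0$, consider the discrete Hardy constant
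$$
H_n(w)=\min\Bigg\{\frac{\sum_{k\in\zz}w_k|c_{k+1}-c_k|^p}{\sum_{k\in\zz}w_k|c_k|^p}\ :\ c\neq0,\ c_k=0\text{ for }|k|>n\Bigg\}.
$$
We use as weights the volumes of the iterates of infinitesimal balls and of large balls:
\begin{align*}
\Lo&=\inf_{n\ge0}\ \inf_{x,z\in\rrd}H_n\big((J_{(a_z)^k}(x))_{k\in\zz}\big),\\
\Up&=\inf_{n\ge0}\ \liminf_{R\to\infty}\ \inf_{x\in\rrd}H_n\big((|a^k(B_R(x))|)_{k\in\zz}\big).
\end{align*}

\begin{theorem}\label{T2}
Let $a$ be a bi-Lipschitz diffeomorphism and $1\le p<\infty$. Then
$$
\inf_\psi\frac{\lam}{2\int\psi}=\Lo,\qquad\qquad\sup_\psi\frac{\lam}{2\int\psi}=\Up ,
$$
and every number strictly between these two is attained for some $\psi$. The first identity holds for every diffeomorphism.
\end{theorem}

Thus a bi-Lipschitz map admits a formula of the type \eqref{linear} exactly when $\Lo=\Up$. Whether the eigenvalue is positive, on the other hand, depends neither on $\psi$ nor on $p$.

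\begin{theorem}\label{T3}
Let $a$ be a bi-Lipschitz diffeomorphism. For every $\psi$ and every $1\le p<\infty$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\lam>0$;
\item[(ii)] $\Up>0$;
\item[(iii)] there are an integer $n\ge1$ and $R>0$ such that
\begin{equation}\label{crit}
\inf_{x\in\rrd}\frac{|a^n(B_R(x))|+|a^{-n}(B_R(x))|}{|B_R(x)|}>2 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
If $a$ is bi-Lipschitz and $J_a\to J$ at infinity, then \eqref{crit} means $J\ne1$, whatever $a$ does on bounded sets. If $d=1$ and $a'\to\alpha_\pm\in(0,\infty)$ at $\pm\infty$, it means that $\alpha_+\ne1$ and $\alpha_-\ne1$. If $a(x)=x$ near the origin and $a(x)=2x$ near infinity, then $\Lo=0<\Up$, so the two constants can differ. In such cases we do not compute the eigenvalue for an individual $\psi$.
\end{remark}

For the evolution problem we obtain the following. Here and below $\|\cdot\|_r$ is the norm of $L^r(\rrd)$.

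\begin{theorem}\label{T4}
Let $a$ be a bi-Lipschitz diffeomorphism satisfying \eqref{crit}, and let $1<r<\infty$. There are $C,\gamma>0$, depending only on $p$, $r$ and $K$, such that every solution of \eqref{evol} with $u_0\in L^1(\rrd)\cap L^\infty(\rrd)$ satisfies:
\begin{itemize}
\item $\|u(t)\|_r^r\le C\|u_0\|_1\,t^{-\frac{r-1}{p-2}}$ if $p>2$, and this exponent is optimal;
\item $\|u(t)\|_r\le e^{-\gamma t}\|u_0\|_r$ if $p=2$;
\item $u(t)\equiv0$ for $t\ge C(\|u_0\|_2+\|u_0\|_\infty)^{2-p}$ if $1<p<2$.
\end{itemize}
Conversely, if $a$ is bi-Lipschitz and the first or the second estimate holds for all $u_0$, then \eqref{crit} holds.
\end{theorem}

For $1<p<2$ this improves the exponential decay of \cite{IPRS} even for linear maps. For $p>2$, the rate $t^{-(r-1)/(p-2)}$ is stated in \cite{IPRS} for the norm itself, but the argument given there yields it for the $r$-th power, as above.

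Finally, the growth conditions in Theorems \ref{T1}, \ref{T2} and \ref{T3} cannot be relaxed.

\begin{theorem}\label{T5}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] For each $\eps>0$ there is a real analytic diffeomorphism with $J_a\equiv1$ that satisfies \eqref{subpol} for this $\eps$ and has $\lam>0$ for all $p$ and $\psi$. Hence \eqref{formula} fails for it.
\item[(ii)] Let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a smooth diffeomorphism with $1\le J_a\le2$ and $\|Da(x)\|+\|D(a^{-1})(x)\|\le4\omega(|x|)$ such that $\lam>0$ for all $p$ and $\psi$, although $\Up=0$ and \eqref{crit} fails for all $n$ and $R$.
\end{enumerate}
\end{theorem}

Section \ref{S2} contains the lower and upper bounds and the proof of Theorem \ref{T1}. In Section \ref{S3} we show that the bounds are optimal, which gives Theorem \ref{T2}. Sections \ref{S4}, \ref{S5} and \ref{S6} are devoted to Theorems \ref{T3}, \ref{T4} and \ref{T5}, in this order.

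\section{Lower and upper bounds along the orbits}\label{S2}

We normalize $\int\psi=1$ from now on. Then
\begin{equation}\label{energy}
\frac{\lam}{2}=\inf_{\|u\|_p=1}\E_\psi(u),\qquad
\E_\psi(u)=\int_{\rrd}\psi(z)\,\|u\circ a_z-u\|_p^p\,dz ,
\end{equation}
and it suffices to take $u\ge0$, since $\E_\psi(|u|)\le\E_\psi(u)$. We write
$$
\tau_zu=u(\cdot+z),\qquad B_R=B_R(0),\qquad\eta_R=|B_R|^{-1}\chi_{B_R},\qquad M=\sup J_{a^{-1}} .
$$
Since $u\circ a_z=(\tau_zu)\circ a$, when $M<\infty$ we have
\begin{equation}\label{shift}
\|u\circ a_z-u\circ a\|_p^p\le M\|\tau_zu-u\|_p^p .
\end{equation}

We begin with the lower bound, which is a transference argument in the manner of Calder\'on \cite{Cal}. Let $b$ be a diffeomorphism, $u$ a function, $g=u\circ b-u$ and $x\in\rrd$. Taking $c_k=u(b^kx)$ for $|k|\le n$ in the definition of $H_n$, we get for every positive sequence $w$
\begin{equation}\label{window}
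\begin{split}
H_n(w)\sum_{k=-n}^nw_k|u(b^kx)|^p\le{}&\sum_{k=-n}^{n-1}w_k|g(b^kx)|^p\\
&+w_{-n-1}|(u\circ b)(b^{-n-1}x)|^p+w_n|u(b^nx)|^p .
\end{split}
\end{equation}

\begin{lemma}\label{lower}
For every diffeomorphism $a$ we have $\lam\ge2\Lo$.
\end{lemma}

\begin{proof}
Fix $z$ and $u\in L^p(\rrd)$, and let $b=a_z$. By \eqref{energy} it is enough to show that $\|g\|_p^p\ge\Lo\|u\|_p^p$. We may assume that $g\in L^p$, so that $u\circ b\in L^p$. Take $w_k=J_{b^k}(x)$ in \eqref{window} and integrate in $x$. Changing variables in each term gives
$$
(2n+1)\Lo\|u\|_p^p\le2n\|g\|_p^p+\|u\circ b\|_p^p+\|u\|_p^p .
$$
Divide by $2n+1$ and let $n\to\infty$.
\end{proof}

For the upper bounds we add the iterates of a ball in the $\ell^p$ sense. This is the push-down used for Riemannian coverings, see \cite{BMP}. It does not require the iterates to be disjoint, and it replaces the analysis of Jordan blocks in \cite{IPRS,IRS}.

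\begin{lemma}\label{test}
Let $b$ be a diffeomorphism, $B$ a ball, $E_k=b^k(B)$, and $(c_k)$ a finitely supported sequence. The function $u=(\sum_k|c_k|^p\chi_{E_k})^{1/p}$ satisfies
\begin{gather*}
\|u\|_p^p=\sum_k|c_k|^p|E_k|,\qquad\|u\circ b-u\|_p^p\le\sum_k|c_{k+1}-c_k|^p|E_k|,\\
\|\tau_zu-u\|_p^p\le\sum_k|c_k|^p\,|(E_k-z)\triangle E_k| .
\end{gather*}
\end{lemma}

\begin{proof}
The numbers $u(x)$, $u(bx)$ and $u(x+z)$ are the $\ell^p(\zz)$ norms of $(c_k\chi_{E_k}(x))_k$, $(c_{k+1}\chi_{E_k}(x))_k$ and $(c_k\chi_{E_k-z}(x))_k$. Apply the triangle inequality in $\ell^p(\zz)$ and integrate in $x$.
\end{proof}

\begin{lemma}\label{folner}
Fix $k\in\zz$ and let $E=a^k(B_R(x))$. Then
$$
\lim_{R\to\infty}\ \sup_{z\in\operatorname{supp}\psi}\frac{|(E-z)\triangle E|}{|E|}=0
$$
for $x=0$ under the hypothesis of Theorem \ref{T1}, and uniformly in $x$ if $a$ is bi-Lipschitz.
\end{lemma}

\begin{proof}
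Let $\operatorname{supp}\psi\subset B_s$, and let $L_k$ be the supremum of $\|D(a^{-k})\|$ over the $s$-neighbourhood of $E$. If $y\in(E-z)\triangle E$, exactly one of the points $a^{-k}(y)$ and $a^{-k}(y+z)$ lies in $B_R(x)$, and their distance is at most $sL_k$. Hence
$$
(E-z)\triangle E\subset a^k\big(\{\xi:\operatorname{dist}(\xi,\partial B_R(x))\le sL_k\}\big).
$$
If $a$ is bi-Lipschitz, then $L_k$, $J_{a^k}$ and $1/J_{a^k}$ are bounded, and the quotient is $O(1/R)$ uniformly in $x$.

Under the hypothesis of Theorem \ref{T1} we have $|a^{\pm1}(\xi)|\le C(1+|\xi|)^2$, so by the chain rule every iterate of $a$ satisfies the same hypothesis. Thus, for $x=0$ and large $R$, we have $a^k(B_{2R})\subset B_{CR^2}$, $L_k\le R^{o(1)}$, and $R^{-o(1)}\le J_{a^k}\le R^{o(1)}$ on $B_{2R}$. The quotient is then at most $R^{-1+o(1)}$.
\end{proof}

\begin{lemma}\label{upper}
If $a$ is bi-Lipschitz, then $\lam\le2\Up$.
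\end{lemma}

\begin{proof}
Fix $n$. For $B=B_R(x)$ put $w_k=|a^k(B)|$, and let $c$ be a minimizer for $H_n(w)$ with $\sum w_k|c_k|^p=1$. The function $u$ of Lemma \ref{test}, with $b=a$, has $\|u\|_p=1$. By \eqref{shift} and Lemmas \ref{test} and \ref{folner},
$$
\|u\circ a_z-u\|_p\le H_n(w)^{1/p}+o(1)\qquad\text{as }R\to\infty,
$$
uniformly in $x$ and in $z\in\operatorname{supp}\psi$. The claim follows from \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $G(s)=|s^{1/p}-1|^p$. This function is convex on $[0,\infty)$, because $G'(s)=|1-s^{-1/p}|^{p-1}\operatorname{sgn}(s-1)$ is nondecreasing. Recall that $J_{a^{-1}}\circ a=1/J_a$.

If $\|u\|_p=1$ and $u\circ a_z\in L^p$, the triangle inequality gives $\|u\circ a_z-u\|_p^p\ge G(s)$, where
$$
s=\|u\circ a_z\|_p^p=\int_{\rrd}|u(y)|^pJ_{a^{-1}}(y-z)\,dy .
$$
The range of $J_{a^{-1}}$ is an interval, so its closure contains $s$. This proves the lower bound.

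Let $\ell$ be the right-hand side of \eqref{jac}. We may assume that $\ell<\infty$, and then $M<\infty$. Fix $n$, put $w_k=|a^k(B_R)|$, and apply Lemma \ref{test} with $b=a$, $B=B_R$, $c_k=w_k^{-1/p}$ for $1\le k\le n$, and $c_k=0$ otherwise. We obtain
$$
\|u\|_p^p=n,\qquad\|u\circ a-u\|_p^p\le\frac{w_0}{w_1}+1+\sum_{k=1}^{n-1}G\Big(\frac{w_k}{w_{k+1}}\Big).
$$
The ratio $w_k/w_{k+1}$ is the mean of $J_{a^{-1}}$ over $a^{k+1}(B_R)$, and the measure of this set tends to infinity with $R$. Hence $w_0/w_1\le M$ and, by Jensen's inequality, $\limsup_{R\to\infty}G(w_k/w_{k+1})\le\ell$. Lemmas \ref{test} and \ref{folner} also give $\|\tau_zu-u\|_p\to0$ uniformly on $\operatorname{supp}\psi$. From \eqref{energy} and \eqref{shift} we conclude that
$$
\frac\lam2\le\frac{M+1+(n-1)\ell}{n},
$$
and we let $n\to\infty$. In the cases listed for \eqref{formula}, the two sides of \eqref{jac} agree.
\end{proof}

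\begin{remark}
It was not known in \cite{IPRS} whether the infimum $\lam$ is attained. It is not when $p>1$ and $a$ is as in Theorem \ref{T1} with $J_a\equiv J$. Indeed, a minimizer gives equality in the triangle inequality above, so $u\circ a_z=J^{-1/p}u$ for almost every $z\in\{\psi>0\}$. Then $\tau_zu=\tau_{z'}u$ for some $z\ne z'$, which forces $u=0$.
\end{remark}

\section{The limit of the first eigenvalue for concentrating and spreading kernels}\label{S3}

The lower bound is approached when $\psi$ concentrates at a point.

\begin{lemma}\label{concentrate}
For every diffeomorphism $a$, the infimum of $\lam$ over all $\psi$ with $\int\psi=1$ is $2\Lo$.
\end{lemma}

\begin{proof}
Let $h>\Lo$. Choose $n$, $x$ and $b=a_{z_0}$ with $H_n((J_{b^k}(x))_k)<h$. We have $|b^k(B_r(x))|/|B_r|\to J_{b^k}(x)$ as $r\to0$. So Lemma \ref{test}, applied to a small ball, gives a bounded, compactly supported $u$ with $\|u\|_p=1$ and $\|u\circ a_{z_0}-u\|_p^p<h$. The map $z\mapsto u\circ a_z$ is continuous into $L^p$, because $J_{a^{-1}}$ is locally bounded. Hence $\E_\psi(u)<h$ for $\psi=\eta_s(\cdot-z_0)$ with $s$ small. Lemma \ref{lower} gives the reverse inequality.
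\end{proof}

The upper bound takes more work. We call a bounded sequence $(v_i)$ in $L^p(\rrd)$ \emph{flat} if $\|\tau_hv_i-v_i\|_p\to0$ for every $h\in\rrd$; this is Reiter's condition from the theory of amenable groups. Linear combinations of flat sequences are flat.

\begin{lemma}\label{flat}
Let $(v_i)$ be flat.
\begin{enumerate}
\item[(i)] For every $h$ we have $\|\tau_h|v_i|^p-|v_i|^p\|_1\to0$. For every $R>0$ and $F\in L^\infty(\rrd)$ we have $\int(\eta_R*F-F)|v_i|^p\to0$.
\item[(ii)] If $b$ is a bi-Lipschitz diffeomorphism, then $(v_i\circ b)$ is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
H\"older's inequality gives $\|\tau_h|v|^p-|v|^p\|_1\le2p\|v\|_p^{p-1}\|\tau_hv-v\|_p$. By dominated convergence $\|\eta_R*|v_i|^p-|v_i|^p\|_1\to0$, and (i) follows because $\eta_R$ is even.

For (ii), let $L$ be a Lipschitz constant of $b$ and $b^{-1}$, and put $N_i(h)=\|\tau_h(v_i\circ b)-v_i\circ b\|_p$. For every $R$,
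$$
\int_{B_R}N_i(h)^p\,dh=\iint_{|x-y|<R}|v_i(bx)-v_i(by)|^p\,dx\,dy\le L^{2d}\int_{B_{LR}}\|\tau_hv_i-v_i\|_p^p\,dh\to0 .
$$
Averaging $N_i(h)\le N_i(h')+N_i(h-h')$ over $h'\in B_1$, we get $N_i(h)\to0$.
\end{proof}

\begin{lemma}\label{flatlower}
If $a$ is bi-Lipschitz and $(v_i)$ is flat, then $\|v_i\circ a-v_i\|_p^p\ge\Up\|v_i\|_p^p-o(1)$.
\end{lemma}

\begin{proof}
Fix $n\ge1$. By the definition of $\Up$ there is $R$ such that the weights
$$
w_k(x)=\frac{|a^k(B_R(x))|}{|B_R|}=(\eta_R*J_{a^k})(x)
$$
satisfy $H_n(w(x))\ge\Up-1/n$ for all $x$. If $(f_i)$ is any flat sequence, Lemma \ref{flat} gives
$$
\int w_k\,|f_i\circ a^k|^p=\int J_{a^k}|f_i\circ a^k|^p+o(1)=\|f_i\|_p^p+o(1).
$$
This applies to $v_i$, $v_i\circ a$ and $v_i\circ a-v_i$. Integrating \eqref{window} with $b=a$, we therefore obtain
$$
(2n+1)\Big(\Up-\frac1n\Big)\|v_i\|_p^p\le2n\|v_i\circ a-v_i\|_p^p+(M+1)\|v_i\|_p^p+o(1).
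$$
Divide by $2n+1$, and let first $i\to\infty$ and then $n\to\infty$.
\end{proof}

A minimizing sequence need not be flat, even when $\psi$ is very spread out, because it may concentrate on sets of small density. As in the concentration-compactness method \cite{Lions}, we will separate this part and show that it does not interact with the rest. The interaction is measured by
$$
\kappa(s,t)=s^p+t^p-|s-t|^p,\qquad s,t\ge0 .
$$
Note that $0\le\kappa(s,t)\le s^p+t^p$ and $\kappa(s,0)=\kappa(0,t)=0$. For a random variable $X\ge0$ and $0<\delta<1$ we define the trimmed mean
$$
T_\delta(X)=\Big(\int_0^\infty(\mathbb P(X>t)-\delta)_+\,pt^{p-1}\,dt\Big)^{1/p}.
$$

\begin{lemma}\label{trim}
For every $\gamma\in(0,1)$ there is $\delta\in(0,1)$ such that, for all independent $X,Y\ge0$ with finite $p$-th moments,
$$
\mathbb E\,\kappa(X,Y)\le\kappa(T_\delta(X),T_\delta(Y))+2\gamma\,(\mathbb EX^p+\mathbb EY^p).
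$$
\end{lemma}

\begin{proof}
Since $\kappa$ is homogeneous of degree $p$ and $\kappa(1,t)\to0$ as $t\to0$, there is $C_\gamma\ge1$ with $\kappa(s,t)\le\gamma s^p+C_\gamma t^p$. Let $\delta=\gamma/C_\gamma$. We realize $X$ and $Y$ on the unit square as nonincreasing functions $X(\alpha)$ and $Y(\beta)$ of the two coordinates. Then $X'=X\chi_{\{\alpha>\delta\}}$ and $Y'=Y\chi_{\{\beta>\delta\}}$ have $L^p$ norms $T_\delta(X)$ and $T_\delta(Y)$. The region $\{\alpha>\delta,\ \beta>\delta\}$ contributes to $\mathbb E\,\kappa(X,Y)$ the amount
$$
\mathbb E\,\kappa(X',Y')=T_\delta(X)^p+T_\delta(Y)^p-\mathbb E|X'-Y'|^p\le\kappa(T_\delta(X),T_\delta(Y)),
$$
by the triangle inequality. The strip $\{\alpha\le\delta\}$ contributes at most $\gamma\,\mathbb EX^p+C_\gamma\delta\,\mathbb EY^p$, which equals $\gamma(\mathbb EX^p+\mathbb EY^p)$. The strip $\{\beta\le\delta\}$ is symmetric.
\end{proof}

We now spread $\psi$ over many scales at once. The kernels do not depend on $a$ or $p$.

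\begin{lemma}\label{spread}
Let $a$ be bi-Lipschitz and $\psi_N=\frac1N\sum_{j=1}^N\eta_{N^j}$, $N\ge2$. Then
$$
\ell_N:=\inf_{\|u\|_p=1}\E_{\psi_N}(u)\longrightarrow\Up\qquad\text{as }N\to\infty .
$$
\end{lemma}

\begin{proof}
By Lemma \ref{upper}, $\ell_N\le\Up$, and $\Up\le1+M$ (take $n=0$). Choose $u=u_N\ge0$ with $\|u\|_p=1$ and $\E_{\psi_N}(u)\le\ell_N+1/N$. Below, $o(1)$ refers to $N\to\infty$.

\medskip
{\bf Step I.} {\em Choice of a scale.} Let $U_t=\{u>t\}$, so that $\int_0^\infty|U_t|\,pt^{p-1}dt=1$, and put
$$
D_j=\int_0^\infty\|(\eta_{N^j}-\eta_{N^{j-1}})*\chi_{U_t}\|_2^2\;pt^{p-1}\,dt .
$$
The Fourier transform of $\eta_1$ satisfies $|\widehat{\eta_1}(\xi)-\chi_{B_1}(\xi)|\le C\min\{|\xi|,|\xi|^{-1}\}$. Summing geometric series, we see that $\sum_{j=1}^N|\widehat{\eta_1}(N^j\xi)-\widehat{\eta_1}(N^{j-1}\xi)|^2\le C_d$ for all $\xi$ and $N\ge2$. By Plancherel's theorem, $\sum_{j=1}^ND_j\le C_d$. Therefore
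$$
\frac1N\sum_{j=1}^N\Big(\E_{\eta_{N^j}}(u)+\sqrt N\,D_j\Big)\le\ell_N+o(1).
$$
Choose $j=j(N)$ for which the summand is smallest, and put $\rho=N^j$ and $r=\rho/N$. Then
\begin{equation}\label{scale}
\E_{\eta_\rho}(u)\le\ell_N+o(1),\qquad D_j=o(1),\qquad\rho\to\infty .
\end{equation}

\medskip
{\bf Step II.} {\em Two flat sequences.} Fix $\gamma\in(0,1)$ and take $\delta$ from Lemma \ref{trim}. Let $f_t=\eta_\rho*\chi_{U_t}$ and $\tilde f_t=\eta_r*\chi_{U_t}$. Define nonnegative functions $v$, $\tilde v$ and $q$ by
\begin{gather*}
v^p=\int_0^\infty(f_t-\delta)_+\,pt^{p-1}dt,\qquad
\tilde v^p=\int_0^\infty(\tilde f_t-\delta)_+\,pt^{p-1}dt,\\
q^p=\int_0^\infty\min\{f_t,\delta\}\,pt^{p-1}dt .
\end{gather*}
Their $L^p$ norms are at most one, and $v^p+q^p=\eta_\rho*u^p$. Since $|s-s'|^p\le|s^p-s'^p|$ for $s,s'\ge0$,
$$
\|\tau_hv-v\|_p^p\le\int_0^\infty\|\tau_hf_t-f_t\|_1\,pt^{p-1}dt\le\|\tau_h\eta_\rho-\eta_\rho\|_1=o(1),
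$$
and the same holds for $q$. So $v$ and $q$ are flat as sequences in $N$. The function $(f_t-\delta)_+-(\tilde f_t-\delta)_+$ vanishes outside a set of measure at most $2|U_t|/\delta$. Using the Cauchy--Schwarz inequality twice, we find
\begin{equation}\label{close}
\|v-\tilde v\|_p^p\le\int_0^\infty\Big(\frac{2|U_t|}\delta\Big)^{1/2}\|f_t-\tilde f_t\|_2\,pt^{p-1}dt\le\Big(\frac{2D_j}\delta\Big)^{1/2}=o(1).
\end{equation}

\medskip
{\bf Step III.} {\em The interaction.} From $v^p+q^p=\eta_\rho*u^p$ we get
\begin{equation}\label{split}
\E_{\eta_\rho}(u)=\|v\|_p^p+\|q\|_p^p+\|v\circ a\|_p^p+\|q\circ a\|_p^p-I,
\end{equation}
where $I=\iint\eta_\rho(y-a(x))\,\kappa(u(x),u(y))\,dx\,dy$. We compare $I$ with
$$
I'=\iiint\eta_r(x-\xi)\,\eta_\rho(y-a(\xi))\,\kappa(u(x),u(y))\,dx\,dy\,d\xi .
$$
Let $L$ be the Lipschitz constant of $a$, and let $\zeta=|B_\rho|^{-1}\chi_{\{\rho-Lr\le|z|\le\rho+Lr\}}$, so that $\int\zeta=O(1/N)$. If $|x-\xi|\le r$, then $|\eta_\rho(y-a(x))-\eta_\rho(y-a(\xi))|\le\zeta(y-a(x))$. Hence
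$$
|I-I'|\le\iint\zeta(y-a(x))\,(u(x)^p+u(y)^p)\,dx\,dy\le(1+M)\int\zeta=o(1).
$$
For fixed $\xi$, the integral in $(x,y)$ in $I'$ is $\mathbb E\,\kappa(X,Y)$, where $X$ and $Y$ are the values of $u$ at independent uniform points of $B_r(\xi)$ and $B_\rho(a(\xi))$. We have $T_\delta(X)=\tilde v(\xi)$ and $T_\delta(Y)=v(a(\xi))$, and the integral of $\mathbb EX^p+\mathbb EY^p$ in $\xi$ is at most $1+M$. By Lemma \ref{trim} and \eqref{close},
\begin{align*}
I&\le\|\tilde v\|_p^p+\|v\circ a\|_p^p-\|v\circ a-\tilde v\|_p^p+2\gamma(1+M)+o(1)\\
&=\|v\|_p^p+\|v\circ a\|_p^p-\|v\circ a-v\|_p^p+2\gamma(1+M)+o(1).
\end{align*}

\medskip
{\bf Step IV.} {\em Conclusion.} Insert the last bound in \eqref{split}. Since $q\ge0$, we have $\|q\|_p^p+\|q\circ a\|_p^p\ge\|q\circ a-q\|_p^p$. Applying Lemma \ref{flatlower} to $v$ and $q$, we obtain
\begin{align*}
\E_{\eta_\rho}(u)&\ge\|v\circ a-v\|_p^p+\|q\circ a-q\|_p^p-2\gamma(1+M)-o(1)\\
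&\ge\Up\big(\|v\|_p^p+\|q\|_p^p\big)-2\gamma(1+M)-o(1).
\end{align*}
Now $\|v\|_p^p+\|q\|_p^p=1$ and $\gamma$ is arbitrary, so \eqref{scale} gives $\liminf\ell_N\ge\Up$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The two identities follow from Lemmas \ref{concentrate}, \ref{upper} and \ref{spread}. If $\psi$ and $\psi'$ have integral one, the functions $t\mapsto\E_{(1-t)\psi+t\psi'}(u)$ with $\|u\|_p=1$ are affine on $[0,1]$ and take values in $[0,(1+M^{1/p})^p]$. Their infimum is therefore Lipschitz in $t$, and all intermediate values are attained.
\end{proof}

\section{Positivity of the first eigenvalue}\label{S4}

Condition \eqref{crit} is a large-scale version of uniform expansivity of the operator $u\mapsto u\circ a$. Hedlund \cite{Hed} related uniform expansivity to the approximate point spectrum, and Maiuriello \cite{Mai} described it for composition operators by the measures of the iterates of all sets. In our problem only large balls matter, because of the next lemma. It needs no Lipschitz condition.

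\begin{lemma}\label{zero}
Assume that $0<\inf J_a\le\sup J_a<\infty$. Then $\lam=0$ if and only if there is a flat sequence $(u_i)$ with $\|u_i\|_p=1$ and $\|u_i\circ a-u_i\|_p\to0$. Such a sequence satisfies
\begin{equation}\label{mean}
\int_{\rrd}J_{a^k}|u_i|^p\longrightarrow1\qquad\text{for every }k\in\zz .
\end{equation}
\end{lemma}

\begin{proof}
If the sequence exists, then $\E_\psi(u_i)\to0$ by \eqref{shift} and dominated convergence. Conversely, let $\|u_i\|_p=1$ and $\E_\psi(u_i)\to0$. Along a subsequence, $\|u_i\circ a_z-u_i\|_p\to0$ for all $z$ in a set $Z$ of positive measure. For $z,z'\in Z$,
$$
\|\tau_{z-z'}u_i-u_i\|_p^p\le(\sup J_a)\,\|u_i\circ a_z-u_i\circ a_{z'}\|_p^p\to0 .
$$
The set of $h$ with $\|\tau_hu_i-u_i\|_p\to0$ is a subgroup of $\rrd$. It contains $Z-Z$, which is a neighbourhood of the origin by Steinhaus' theorem. So $(u_i)$ is flat, and \eqref{shift} gives $\|u_i\circ a-u_i\|_p\to0$.

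Composition with $a^{\pm1}$ is bounded on $L^p$, so $\|u_i\circ a^k-u_i\|_p\to0$ for every $k$. Since $\int J_{a^k}|u_i\circ a^k|^p=1$ and $J_{a^k}$ is bounded, \eqref{mean} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Lemma \ref{upper} shows that (i) implies (ii).

Assume (ii), and fix $0<h<\Up$ and $n$ with $h^2(n-1)\ge3$. There is $R$ such that $H_n(w)\ge h$ for all $x$, where $w_k=|a^k(B_R(x))|$. Put $s_m=w_m+w_{-m}$. Testing with the indicator of $\{-m<k\le m\}$ gives
$$
s_m\ge h\,(w_0+s_1+\dots+s_{m-1}),\qquad1\le m\le n .
$$
Hence $s_m\ge hw_0$ for these $m$, and then $s_n\ge h^2(n-1)w_0\ge3w_0$. This gives (iii). Note that this implication holds for every diffeomorphism.

Finally, suppose that $\lam=0$, and take $(u_i)$ from Lemma \ref{zero}. By Lemma \ref{flat}(i) and \eqref{mean}, for all $n$ and $R$,
$$
\int_{\rrd}\frac{|a^n(B_R(x))|+|a^{-n}(B_R(x))|}{|B_R|}\,|u_i(x)|^p\,dx=\int_{\rrd}\big(\eta_R*(J_{a^n}+J_{a^{-n}})\big)|u_i|^p\longrightarrow2 .
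$$
So \eqref{crit} fails. Thus (iii) implies (i).
\end{proof}

\section{Decay and extinction for the evolution problem}\label{S5}

When $a$ is bi-Lipschitz, $K$ is bounded and symmetric, and $1\le\int K(x,y)\,dy\le1+M$. As in \cite{IPRS}, we use the standard properties of \eqref{evol}; see \cite[Chapter 6]{AMRT}. For $u_0\in L^1\cap L^\infty$ there is a unique solution $u\in C^1([0,\infty);L^\infty)$, the flow preserves order, and $\|u(t)\|_q$ is nonincreasing for $1\le q\le\infty$. If $p\ge2$, then also $u\in C^1([0,\infty);L^1)$, and the flow is a contraction in $L^1$.

\begin{proof}[Proof of Theorem \ref{T4}]
By comparison with the solutions starting from $\pm|u_0|$, we may assume that $u\ge0$. In the first two steps $\lambda=\lam$ is positive, by Theorem \ref{T3}.

\medskip
{\bf Step I.} {\em Decay for $p\ge2$.} We follow \cite{IPRS}. Let $\alpha=(r+p-2)/p$. H\"older's inequality, applied to the integral of $\sigma^{\alpha-1}$ between $s'$ and $s$, gives
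$$
|s-s'|^{p-1}|s^{r-1}-s'^{\,r-1}|\ge(r-1)\alpha^{-p}\,|s^\alpha-s'^{\,\alpha}|^p,\qquad s,s'\ge0 .
$$
Multiply \eqref{evol} by $u^{r-1}$, integrate and symmetrize. Then $Y=\|u\|_r^r$ satisfies
$$
Y'\le-c\iint K(x,y)|u^\alpha(x)-u^\alpha(y)|^p\,dx\,dy\le-c\lambda\int u^{r+p-2}.
$$
For $p=2$ this gives the claim. For $p>2$ put $\nu=(p-2)/(r-1)$. H\"older's inequality gives $\int u^{r+p-2}\ge\|u_0\|_1^{-\nu}Y^{1+\nu}$, and hence $Y(t)\le\|u_0\|_1(c\lambda\nu t)^{-1/\nu}$.

\medskip
{\bf Step II.} {\em Extinction for $1<p<2$.} Suppose that $\|u_0\|_2\le S$ and $\|u_0\|_\infty\le S$. Then
\begin{equation}\label{ext1}
\frac d{dt}\|u\|_2^2=-\iint K(x,y)|u(x)-u(y)|^p\,dx\,dy\le-\lambda\|u\|_p^p\le-\lambda S^{p-2}\|u\|_2^2 .
\end{equation}
For $s,s'\ge0$ we have $|s'-s|^{p-2}(s'-s)\le2s'^{\,p-1}-(s/2)^{p-1}$, as one checks separately for $s'\le s/2$ and $s'>s/2$. With H\"older's inequality this yields
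\begin{equation}\label{ext2}
u_t(x,t)\le C_1\|u(t)\|_2^{p-1}-(u(x,t)/2)^{p-1}.
\end{equation}
Choose $\theta\in(0,1/2]$ with $C_1\theta^{p-1}\le\frac124^{1-p}$. By \eqref{ext1}, $\|u\|_2\le\theta S$ after a time $CS^{2-p}$. From then on, \eqref{ext2} gives $u_t\le-\frac12(S/4)^{p-1}$ wherever $u\ge S/2$. So both $\|u\|_2$ and $\|u\|_\infty$ are at most $S/2$ after a total time $C_2S^{2-p}$. Repeating the argument, we find that $u$ vanishes at the finite time $C_2S^{2-p}\sum_{k\ge0}2^{-k(2-p)}$.

\medskip
{\bf Step III.} {\em Optimality and the converse.} Let $p\ge2$, $0<|E|<\infty$ and $u_0=s\chi_E$ with $s>0$. Put $P(E)=\iint K(x,y)|\chi_E(x)-\chi_E(y)|\,dx\,dy$. The $L^1$ contraction gives $\|u_t(t)\|_1\le\|u_t(0)\|_1=s^{p-1}P(E)$, so $\int_Eu(t)\ge s|E|-ts^{p-1}P(E)$. By H\"older's inequality,
\begin{equation}\label{slow}
\|u(t)\|_r^r\ge(s/2)^r|E|\qquad\text{whenever }2ts^{p-2}P(E)\le|E| .
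\end{equation}
We always have $P(E)\le C_0|E|$ with $C_0=2(1+M)$. Given $p>2$ and $t\ge1$, take $s=(2C_0t)^{-1/(p-2)}$ and $|E|=1/s$. Then $\|u_0\|_1=1$, $\|u_0\|_\infty\le1$ and $\|u(t)\|_r^r\ge c\,t^{-(r-1)/(p-2)}$. Hence no faster rate holds uniformly on bounded subsets of $L^1\cap L^\infty$.

If the first or the second estimate of the theorem holds for all data, then \eqref{slow} with $s=1$ forces $P(E)\ge c|E|$, with $c>0$ independent of $E$. Integrating over level sets gives $\lambda_{1,1}(\rrd)\ge c$, and \eqref{crit} follows from Theorem \ref{T3}.
\end{proof}

\section{The case of unbounded derivatives}\label{S6}

In both examples the eigenvalue is positive because no function can be almost invariant under $a$ and under translations at the same time. The same principle underlies the expanders of Margulis \cite{Mar}.

We argue by contradiction. Suppose that $\lam=0$, and take $(u_i)$ from Lemma \ref{zero}. Call a measurable set $S$ \emph{negligible} if $\int_S|u_i|^p\to0$. Finite unions of negligible sets are negligible, and $\rrd$ is not. We need two more facts.
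\begin{enumerate}
\item[(N1)] A set with infinitely many pairwise disjoint translates is negligible. Indeed, by Lemma \ref{flat}(i) the integrals of $|u_i|^p$ over any two translates differ by $o(1)$.
\item[(N2)] A set $S$ is negligible if and only if $a(S)$ is. Indeed, $\int_{a(S)}|u_i|^p=\int_SJ_a|u_i\circ a|^p$ and $\|u_i\circ a-u_i\|_p\to0$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T5}]
We work in the plane, with coordinates $(x,y)$. For $d>2$ the same proof applies to the product of $a$ with the identity of $\rr^{d-2}$, after multiplying the sets below by $\rr^{d-2}$.

\medskip
{\bf Part (i).} Let $f(t)=3\int_0^t(1+s^2)^{\eps/2}\,ds$, and consider the map of H\'enon type
$$
a(x,y)=(y,\,f(y)-x),\qquad a^{-1}(x,y)=(f(x)-y,\,x).
$$
It has $J_a\equiv1$ and satisfies \eqref{subpol} for the given $\eps$. For $\eps=2$ it is the polynomial map $(y,\,y^3+3y-x)$. Let $V=\{|x|\le|y|\}$ and fix an integer $n\ge1/\eps$. We claim that the horizontal sections of $a^n(V)$ have uniformly bounded diameter.

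Write an orbit as $a^k(x_0,x_1)=(x_k,x_{k+1})$, so that $x_{k-1}+x_{k+1}=f(x_k)$. If $(x_0,x_1)\in V$, then $|x_k|$ is nondecreasing for $k\ge0$, because $|f(t)|\ge3|t|$. Take two such orbits $(x_k)$ and $(x'_k)$ with $x_{n+1}=x'_{n+1}$, and put
$$
e_k=|x_k-x_k'|,\qquad m=\max\{|x_1|,|x_1'|\},\qquad Q=1+\tfrac34(m/2)^\eps .
$$
For $1\le k\le n$, the interval between $x_k$ and $x_k'$ has an endpoint of modulus at least $m$. So $|t|\ge m/2$ on at least a quarter of this interval. Since $f'(t)\ge3\max\{1,|t|^\eps\}$, we get
$$
e_{k-1}+e_{k+1}\ge|f(x_k)-f(x'_k)|\ge(1+Q)\,e_k,\qquad1\le k\le n .
$$
Starting from $e_{n+1}=0$, backward induction gives $e_{k-1}\ge Qe_k\ge e_k$. Therefore $e_n\le Q^{-n}e_0\le2mQ^{-n}$. This is bounded in $m$ because $n\eps\ge1$, and the claim follows.

By the claim, $a^n(V)$ has infinitely many disjoint horizontal translates. So $V$ is negligible, by (N1) and (N2). Exchanging the coordinates conjugates $a$ to $a^{-1}$ and maps $V$ to $V'=\{|y|\le|x|\}$. Thus $a^{-n}(V')$ has infinitely many disjoint vertical translates, and $V'$ is negligible too. This contradicts $V\cup V'=\rr^2$.

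\medskip
{\bf Part (ii).} Let $\beta:\rr\to\rr$ be smooth, with $\frac12\le\beta'\le1$, $\beta(y)=y/2$ for $|y|\le1$, and $\beta'(y)=1$ for $|y|\ge2$. Put $b(x,y)=(2x,\beta(y))$. Then $1\le J_b\le2$, and $J_b=2$ for $|y|\ge2$. The strip $\Sigma=\{|y|\le1\}$ is mapped into itself by $b$, and $J_b=1$ on $\Sigma$.

For $n\ge1$, let $\sigma_n$ be a smooth area-preserving diffeomorphism that equals $(nx,y/n)$ on $B_n$ and the identity outside $B_{2n^2}$. One can take the time-one map of the Hamiltonian $(\log n)\,xy\,\phi_n(x,y)$, where $\phi_n\in C_c^\infty(B_{2n^2})$ equals one on $B_{n^2}$. Choose numbers $t_n$ with
$$
t_n\ge8n^2,\qquad t_{n+1}\ge2^{n+2}t_n,\qquad\omega(t_n/2)\ge\sup\|D(\sigma_n^{\pm1})\| .
$$
Let $\xi_n=(t_n,0)$ and $D_n=B_{2n^2}(\xi_n)$. The abscissas of the points of $D_n$ lie in $[3t_n/4,5t_n/4]$, so these discs are disjoint. Define $\sigma(\xi)=\xi_n+\sigma_n(\xi-\xi_n)$ on $D_n$ and $\sigma(\xi)=\xi$ elsewhere, and set
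$$
a=b\circ\sigma .
$$
Then $1\le J_a\le2$. The bound on the derivatives holds because $\|D(b^{\pm1})\|\le2$ and $|\xi|\ge t_n/2$ on $D_n\cup b(D_n)$.

Suppose that $\lam=0$. The image under $a$ of $\{J_a\ne2\}$ lies in the strip $\{|y|\le2\}$, so $\{J_a\ne2\}$ is negligible by (N1) and (N2). Hence $\int J_a|u_i|^p\to2$, which contradicts \eqref{mean}. Thus $\lam>0$.

On the other hand, comparing abscissas shows that for $1\le k\le n$ the set $b^k(D_n)$ meets none of the discs $D_m$. So $a^k=b^k\circ\sigma$ on $D_n$. Since $\sigma(B_n(\xi_n))\subset\Sigma$, it follows that $J_{a^k}=1$ on $B_n(\xi_n)$. Moreover, $J_{a^{-k}}\le1$ everywhere. Given $k\ge1$ and $R>0$, taking $n\ge\max\{k,R\}$ we get
$$
|a^k(B_R(\xi_n))|+|a^{-k}(B_R(\xi_n))|\le2|B_R| .
$$
So \eqref{crit} always fails. Finally $\Up=0$, because the implication from (ii) to (iii) in Theorem \ref{T3} holds for every diffeomorphism.
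\end{proof}

\end{document}
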